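\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}

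\begin{document}

\title{Uniqueness without Growth Conditions\\ for the Robust Kalman--Bucy Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the robust Kalman--Bucy filter of Allan and Cohen, parameter uncertainty is carried by a penalty function which solves a Hamilton--Jacobi--Bellman equation. This solution is known to be unique among functions which are bounded below and explode at every end of the domain. For a scalar signal and almost every observation path, we prove uniqueness with no growth condition and no global lower bound. Only a local condition at degenerate variances remains, and it cannot be omitted at even one point. For multivariate signals we prove uniqueness under a logarithmic lower bound, and show that the power of the logarithm cannot in general be raised. The initial penalty may be any function which is bounded below.

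Keywords: Kalman--Bucy filter, parameter uncertainty, HJB equation, unbounded viscosity solution, state constraint.

MSC 2020: 49L25, 35F21, 60G35, 93E11.
\end{abstract}

\section{Introduction}

A filter is only as reliable as the parameters with which it is run. Allan and Cohen \cite{AC19} account for this in the Kalman--Bucy setting by attaching a penalty to each Gaussian law, namely the least cost of a choice of parameters under which that law would be the posterior. Robust estimates of functions of the signal are then obtained from the penalty by finite-dimensional optimization. The penalty is the value function of a pathwise control problem, and it is computed by solving a Hamilton--Jacobi--Bellman (HJB) equation. One therefore needs to know what distinguishes it from the other solutions of that equation.

The main theorem of \cite{AC19} gives uniqueness among solutions which are bounded below and tend to $+\infty$, uniformly, both at the boundary of the domain and at infinity. The initial penalty must be locally Lipschitz and explode in the same way. This excludes a known initial law, indifference about the initial mean, and the quadratic initial penalty used in the numerical example of that paper. Later work of Allan and Cohen \cite{AC20} and Allan \cite{Allan21} uses rough paths to treat uncertain observation coefficients and hidden Markov models. Those papers concern different control problems. Here the observation coefficient is known, as in \cite{AC19}.

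There is also a large general theory of convex Hamilton--Jacobi equations with unbounded data. Optimality principles and viability arguments identify solutions which are bounded below; see Frankowska \cite{Fr93}, Soravia \cite{Sor99}, Dal Maso and Frankowska \cite{DMF} and Misztela \cite{Mis}. Della Corte, Fuchs, Kraaij and Nendel \cite{DFKN} prove comparison on domains with boundary, with growth measured against Lyapunov functions. Closest to our aim is the theorem of Fathi \cite{Fathi}, by which all continuous solutions, whatever their growth, are given by the Lax--Oleinik formula when the Hamiltonian is autonomous and Tonelli on a complete manifold. In that setting conservation of energy prevents characteristics from escaping in finite time. Our Hamiltonian is not coercive, it depends on time through a path of Brownian regularity, and its trajectories can leave the domain.

The purpose of this paper is to determine which side conditions the filtering equation actually needs. We add the degenerate covariances to the state space, and impose on them a state constraint condition in the sense of Soner \cite{Soner}. This condition is local, and holds vacuously for the solutions considered in \cite{AC19}. Our main result, Theorem~\ref{thm:main}, is that for a scalar signal \emph{no condition at infinity is needed}: a competing solution may grow or decay at any rate in the mean. In higher dimensions a logarithmic lower bound suffices. The distinction is real, as we construct spurious solutions in every dimension $d\ge2$. We also show that, if the boundary condition is dropped, solutions are still determined by their lower limits on the parabolic boundary.

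We follow the classical strategy of tracing calibrated curves backward in time, and for solutions which are bounded below our argument is an adaptation of the optimality principles cited above. The main new step is to show that scalar characteristics cannot arrive from infinity. In place of conservation of energy we use a monotone quantity, whose dissipation is measured in the same clock as the quadratic variation of the observation term.

In Section~\ref{sec:reform} we recall the control problem and enlarge its state space. Section~\ref{sec:value} shows that the value function is a continuous solution, even for discontinuous initial penalties. Uniqueness is proved in Section~\ref{sec:unique}, and Section~\ref{sec:examples} contains the counterexamples. A standard relaxation lemma is proved in the appendix.

\section{Reformulation on a closed state space}\label{sec:reform}

\subsection{The control problem}

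We write $\bS$, $\bS_+$ and $\bS_{++}$ for the symmetric, positive semi-definite and positive definite $d\times d$ matrices, and $\Id$ for the identity. Matrices carry the Frobenius inner product. Constants $C$ may change from line to line and depend on the time horizon.

The $\R^d$-valued signal $X$ and the observation $Y$ satisfy
$$\rd X_t=a_tX_t\,\rd t+\sqrt{b_t}\,\rd B^1_t,\qquad \rd Y_t=c_tX_t\,\rd t+\rd B^2_t,$$
where the Brownian motions $B^1,B^2$ and the Gaussian variable $X_0$ are independent. The function $c$ is known and continuous. The initial law and the parameter $\theta=(a,b)$, which takes values in $\Theta=\R^{d\times d}\times\bS_+$, are uncertain. We put $\Theta^\circ=\R^{d\times d}\times\bS_{++}$ and $\Gamma_t=c_t^\top c_t$, and fix a continuous realisation $\eta$ of $\int_0^\cdot c_s^\top\rd Y_s$.

Let $q$ and $R$ be the posterior mean and covariance. As in \cite{AC19}, the pair $w=(R^{-1}q-\eta,R^{-1})$ takes values in $U=\R^d\times\bS_{++}$ and solves $\dot w=f(w,t,\theta)$, where
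$$f(x,t,\theta)=\big(-(a^\top+x_2b)(x_1+\eta_t),\ -x_2bx_2-x_2a-a^\top x_2+\Gamma_t\big).$$
In these variables the penalty is the function on $Q=U\times(0,\infty)$ given by
$$v(x,t)=\inf\bigg\{v_0(w(0))+\int_0^t\gamma(s,\theta_s)\,\rd s\bigg\},$$
the infimum being over bounded measurable controls and paths $w$ in $U$ with $w(t)=x$. The HJB equation is
\begin{equation}\label{eq:HJB}
\frac{\pa u}{\pa t}+\sup_{\theta\in\Theta}\big\{f(x,t,\theta)\cdot\nabla u-\gamma(t,\theta)\big\}=0\qquad\text{in }Q.
\end{equation}
By a \emph{solution} we mean a continuous function $u\colon Q\to(-\infty,\infty]$ which is a viscosity solution on the open set where it is finite. The following is in force throughout.

\begin{assumption}\label{ass:cost}
The function $v_0\colon U\to(-\infty,\infty]$ is bounded below. The function $\gamma\colon[0,\infty)\times\Theta\to[0,\infty]$ is continuous, and finite for $\theta\in\Theta^\circ$. There is a $p\ge1$ such that, for every $T$, we have $\inf_{t\le T}\gamma(t,\theta)/|\theta|^p\to\infty$ as $|\theta|\to\infty$.
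\end{assumption}

We call $\eta$ \emph{rough} if there is no interval on which it is absolutely continuous. By considering its quadratic variation, we see that $\eta$ is almost surely rough unless $c$ vanishes on some interval.

\subsection{Degenerate covariances}

It is classical that Riccati equations extend to a compact Grassmannian (see e.g.\ Shayman \cite{Shayman}). We use a chart of this kind which also carries the mean. Set
$$\xi=(y,Z)=\big((\Id+x_2)^{-1}x_1,\ (\Id+x_2)^{-1}\big).$$
This diffeomorphism identifies $U$ with the interior of the closed set
$$K=\R^d\times\{Z\in\bS:0\le Z\le\Id\},$$
and we use this identification without further comment. When $d=1$, the boundary $\pa K$ consists of the lines $Z=0$ (zero variance) and $Z=1$ (infinite variance). Since $Zx_2=\Id-Z$, the dynamics become $\dot\xi=F(\xi,t,\theta)$, that is,
\begin{equation}\label{eq:F}
\begin{split}
\dot y&=\big((\Id-Z)a-Z\Gamma_t\big)y-\big(Za^\top+(\Id-Z)b\big)(y+\eta_t),\\
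\dot Z&=(\Id-Z)b(\Id-Z)+(\Id-Z)aZ+Za^\top(\Id-Z)-Z\Gamma_tZ.
\end{split}
\end{equation}
The field $F$ is polynomial in $\xi\in\R^d\times\bS$, affine in $y$ and affine in $\theta$. A \emph{trajectory} is a solution of \eqref{eq:F} in $K$ whose control is $\Theta$-valued and integrable on compact subintervals of its domain.

\begin{lemma}\label{lem:flow}
Each starting point in $K$ and each $\theta\in L^1([r,t];\Theta)$ determine a unique trajectory on $[r,t]$. It stays in $U$ if it starts in $U$, and
\begin{equation}\label{eq:log}
\big|\log(1+|y_t|)-\log(1+|y_r|)\big|+|Z_t-Z_r|\le C\int_r^t(1+|\theta_s|)\,\rd s.
\end{equation}
\end{lemma}

\begin{proof}
The estimate is immediate from \eqref{eq:F} for as long as the solution is in $K$. Suppose it starts in $U$. With $N=a+bw_2/2$ we have $\dot w_2=-N^\top w_2-w_2N+\Gamma$, so by variation of constants $w_2$ is positive definite while it exists. Its trace then has derivative at most $2|a|\operatorname{tr}w_2+\operatorname{tr}\Gamma$, so $w_2$ does not blow up. The equation for $w_1$ is linear. Starting points in $\pa K$ are handled by continuous dependence and \eqref{eq:log}.
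\end{proof}

\subsection{Boundary and initial conditions}

Let $\gamma^*(t,h)=\sup_{\theta}\{h\cdot\theta-\gamma(t,\theta)\}$. This supremum may be restricted to $\Theta^\circ$, or, locally in $(t,h)$, to a compact set. Hence $\gamma^*$ is finite and continuous, and so is
$$\cH(\xi,t,\pi)=\sup_{\theta\in\Theta}\{F(\xi,t,\theta)\cdot\pi-\gamma(t,\theta)\}.$$
A lower semicontinuous function $W\colon K\times[0,\infty)\to(-\infty,\infty]$ is a \emph{supersolution at} $(\xi,t)$, where $t>0$, if either $W(\xi,t)=\infty$, or
$$\pa_t\vp(\xi,t)+\cH(\xi,t,\nabla\vp(\xi,t))\ge0$$
for every $C^1$ function $\vp$ such that $W-\vp$ has a local minimum at $(\xi,t)$ relative to $K\times(0,\infty)$. In $Q$ this is the usual notion for \eqref{eq:HJB}.

For a function $u$ on $Q$, let $\uu$ be the largest lower semicontinuous function on $K\times[0,\infty)$ which lies below $u$ on $Q$. Define $\uv_0$ on $K$ from $v_0$ in the same way.

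\begin{definition}\label{def:constrained}
A \emph{constrained solution} is a solution $u$ of \eqref{eq:HJB} such that $\uu$ never takes the value $-\infty$, and
\begin{gather}
\uu\text{ is a supersolution at each point of }\pa K\times(0,\infty),\label{eq:BC}\\
\uu(\xi,0)=\uv_0(\xi)\quad\text{for each }\xi\in K.\label{eq:IC}
\end{gather}
\end{definition}

These requirements are local in $K\times[0,\infty)$. They say nothing about $u$ as $|y|\to\infty$.

\section{Properties of the value function}\label{sec:value}

\subsection{Compactness and controllability}

Let $L(t,\theta)=\sup_h\{h\cdot\theta-\gamma^*(t,h)\}$ be the convex envelope of the running cost. It is lower semicontinuous, satisfies $0\le L\le\gamma$, and defines the same Hamiltonian as $\gamma$. On bounded time intervals, for every $M$ there is a $C_M$ with
\begin{equation}\label{eq:super}
L(t,\theta)\ge M|\theta|^p-C_M.
\end{equation}
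The same then holds with $1$ in place of $p$. We abbreviate $\int_r^tL(s,\theta_s)\,\rd s$ to $\int_r^tL$, and call it the \emph{action}.

\begin{lemma}\label{lem:compact}
Let $\xi^n$ be trajectories on $[r_n,t_n]$, where $r_n\to r$ and $t_n\to t$. Suppose that their actions are bounded, as is one of their endpoints. Then a subsequence converges uniformly to a trajectory on $[r,t]$, whose action is at most the lower limit of their actions. Here paths are extended by constants, and $r=t$ is allowed.
\end{lemma}

\begin{proof}
By \eqref{eq:super} the controls are uniformly integrable, so by \eqref{eq:log} the paths are bounded and equicontinuous. Along a subsequence the controls converge weakly in $L^1$ and the paths converge uniformly. The limit solves \eqref{eq:F} because $F$ is affine in $\theta$. The claim about the action follows from the lemmas of Mazur and Fatou.
\end{proof}

The next lemma is a form of the classical relaxation theorem; see the appendix.

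\begin{lemma}\label{lem:relax}
If $\theta$ has finite action on $[r,t]$, there are $\Theta^\circ$-valued step functions $\theta^n$ which converge to $\theta$ weakly in $L^1$ and satisfy $\limsup_n\int_r^t\gamma(s,\theta^n_s)\,\rd s\le\int_r^tL$.
\end{lemma}

We extend these $\theta^n$ by $(0,\Id)$ outside $[r,t]$. If $\xi$ is a trajectory with control $\theta$, and $(\zeta_n,r_n)\to(\xi_r,r)$, then the trajectories with controls $\theta^n$ started from $(\zeta_n,r_n)$ converge uniformly to $\xi$. This follows from the proof of Lemma~\ref{lem:compact} and uniqueness for \eqref{eq:F}.

We shall need to hit a prescribed endpoint exactly. The principle that an irregular driving path rules out singular controls comes from Malliavin calculus; see Gassiat and Suciu \cite{GS} for its use in control theory. Here it takes an elementary form.

\begin{lemma}\label{lem:steer}
Let $\xi$ be a trajectory on $[r,t]$, $r<t$, with finite action and $\xi_t\in U$. Let $(\zeta_n,r_n)\to(\xi_r,r)$ and $(\chi_n,t_n)\to(\xi_t,t)$ in $K\times[0,\infty)$. For large $n$ there are trajectories $\xi^n$ on $[r_n,t_n]$, with bounded controls $\vt^n$, such that
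$$\xi^n_{t_n}=\chi_n,\qquad\xi^n_{r_n}\to\xi_r,\qquad\limsup_n\int_{r_n}^{t_n}\gamma(s,\vt^n_s)\,\rd s\le\int_r^tL,$$
and $\xi^n_{r_n}$ has the same $Z$-component as $\zeta_n$. If $\eta$ is rough, we may take $\xi^n_{r_n}=\zeta_n$.
\end{lemma}

\begin{proof}
Suppose first that $\eta$ is rough. Let $\Xi_s$ be the linear map $\pa_aF(\xi_s,s)$ followed by the derivative of the flow from time $s$ to time $t$. It is continuous in $s$. We claim that $\int_r^t\Xi_s\Xi_s^*\,\rd s$ is invertible. Take a covector in its kernel and transport it backward by the adjoint equation. Near time $t$ we may use the variables $x$, in which the transported covector $(\pi_1,\pi_2)$ satisfies
$$(w_1+\eta)\pi_1^\top+2w_2\pi_2=0.$$
If $\pi_1(t)\ne0$, then $\eta=-w_1-2w_2\pi_2\pi_1/|\pi_1|^2$ is absolutely continuous near $t$, which is excluded. If $\pi_1(t)=0$, the identity gives $\pi_2(t)=0$. This proves the claim.

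Run the controls $\theta^n$ of Lemma~\ref{lem:relax} from $(\zeta_n,r_n)$ until time $t_n$. The linearised equation is also affine in the control, so the corresponding maps $\Xi^n$ converge uniformly to $\Xi$. Let $J_n=\{s\in[r_n,t_n]:\gamma(s,\theta_s^n)\le\ell\}$, whose complement has measure at most $C/\ell$. Fix $\ell$ so large that the matrices $\int_{J_n}\Xi^n_s(\Xi^n_s)^*\,\rd s$ are uniformly positive definite for large $n$.

For $h\in\R^d\times\bS$, add $\mathbf 1_{J_n}(s)(\Xi^n_s)^*h$ to the $a$-component of $\theta^n$. As a function of $h$, the endpoint has the matrix above as its derivative at $0$. By Gr\"onwall's inequality its second derivatives are bounded for $|h|\le1$, uniformly in $n$. Its value at $0$ tends to $\xi_t$. The inverse function theorem therefore gives $h_n\to0$ for which the endpoint is $\chi_n$. The cost changes by $o(1)$, since $\gamma$ is finite and continuous at each point of the compact set $\{(s,\theta):s\le t+1,\ \gamma(s,\theta)\le\ell\}$.

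For general $\eta$, apply the same argument to the $Z$-equation alone. Only covectors with $\pi_1(t)=0$ then occur, so roughness is not needed. This matches the $Z$-component of $\chi_n$ and misses its $y$-component by $o(1)$. The $y$-equation is linear, and its fundamental matrix has uniformly bounded inverse, so an $o(1)$ change in the initial value of $y$ removes the error.
\end{proof}

\subsection{Relationship with the HJB equation}

Borrowing the terminology of weak KAM theory, we say that a function $W\colon K\times[0,\infty)\to(-\infty,\infty]$ is \emph{dominated} if
\begin{equation}\label{eq:dom}
W(\xi_t,t)\le W(\xi_r,r)+\int_r^tL
\end{equation}
along every trajectory. A trajectory is \emph{calibrated} if, on each compact subinterval, both sides are finite and equal. For dominated $W$ and a trajectory on $[r,t]$, it is enough to check this on $[r,t]$ itself.

With Section~\ref{sec:examples} in mind, we allow trajectories to start at any time. Given a function $G\colon K\times[0,\infty)\to(-\infty,\infty]$, let $S_G$ be the closure of $\{G<\infty\}$, and set
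$$v_G(\zeta,t)=\inf\bigg\{G(\xi_r,r)+\int_r^t\gamma(s,\theta_s)\,\rd s\bigg\},$$
the infimum being over $r\in[0,t]$ and trajectories with bounded controls and $\xi_t=\zeta$.

\begin{proposition}\label{prop:source}
Suppose that $v_G$ is locally bounded below on $K\times[0,\infty)$, and let $W$ be its lower semicontinuous envelope there.
\begin{enumerate}[(i)]
\item $W$ is dominated, and is a supersolution at every point outside $S_G$ with $t>0$.
\item $W$ solves \eqref{eq:HJB} in any open subset of $Q\setminus S_G$ on which it is continuous.
\item If $\eta$ is rough, then on $Q\setminus S_G$ the function $v_G$ is continuous and equal to $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
To obtain \eqref{eq:dom}, choose $(\zeta_n,r_n)\to(\xi_r,r)$ with $v_G(\zeta_n,r_n)\to W(\xi_r,r)$, and continue from these points with the controls of Lemma~\ref{lem:relax}.

Let $(\zeta,t)\notin S_G$, with $t>0$ and $W(\zeta,t)<\infty$. Let $N$ be a compact neighbourhood of this point in $K\times[0,\infty)$ which is disjoint from $S_G$. Choose trajectories $\xi^n$ as in the definition of $v_G$, with $(\xi^n_{t_n},t_n)\to(\zeta,t)$ and total costs tending to $W(\zeta,t)$. They start outside $N$. Let $s_n$ be the least time such that the graph of $\xi^n$ over $[s_n,t_n]$ lies in $N$. Then
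$$v_G(\xi^n_{s_n},s_n)+\int_{s_n}^{t_n}L\le W(\zeta,t)+o(1),$$
so these actions are bounded. Lemma~\ref{lem:compact} yields a calibrated trajectory $\xi$ on some $[s,t]$ which ends at $\zeta$. It starts on the relative boundary of $N$, so $s<t$.

If $W-\vp$ has a local minimum at $(\zeta,t)$, then $\vp(\zeta,t)-\vp(\xi_r,r)\ge\int_r^tL$ for $r$ close to $t$. The integral of $\pa_t\vp+\cH(\cdot,\cdot,\nabla\vp)$ along $\xi$ over $[r,t]$ is therefore nonnegative. Dividing by $t-r$ and letting $r\uparrow t$ proves (i).

For (ii), apply \eqref{eq:dom} to short trajectories which end at the given point and have a constant control in $\Theta^\circ$. This gives the subsolution inequality in the usual way.

For (iii), apply Lemma~\ref{lem:steer} to the calibrated trajectory found above, with starting points along which $v_G$ tends to $W(\xi_s,s)$. We obtain $\limsup v_G(\chi_n,t_n)\le W(\zeta,t)$ for every sequence $(\chi_n,t_n)\to(\zeta,t)$, as required. Where $W=\infty$ there is nothing to prove.
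\end{proof}

\begin{theorem}\label{thm:exist}
The function $\uv$ is dominated, and $\uv(\cdot,0)=\uv_0$. If $\eta$ is rough, or if $v_0$ extends to a continuous map $K\to(-\infty,\infty]$, then $v$ is continuous on $Q$ and is a constrained solution.
\end{theorem}

\begin{proof}
Take $G=v_0$ on $U\times\{0\}$ and $G=\infty$ elsewhere. By Lemma~\ref{lem:flow}, $v_G=v$ on $Q$ and $v_G=\infty$ over $\pa K$. Running the control $(0,\Id)$ for a short time from time zero shows that $W=\uv$. Since $v_0$ is bounded below, Lemma~\ref{lem:compact} shows that whenever $\uv(\zeta,t)<\infty$ there is a trajectory with
\begin{equation}\label{eq:opt}
\xi_t=\zeta,\qquad\uv_0(\xi_0)+\int_0^tL\le\uv(\zeta,t).
\end{equation}
Taking $t=0$ gives $\uv(\cdot,0)\ge\uv_0$, and the reverse inequality is clear.

By Proposition~\ref{prop:source}, it remains to prove that $v$ is continuous when $v_0$ extends continuously. Apply Lemma~\ref{lem:steer} to the trajectory in \eqref{eq:opt}, with $r_n=0$ and $\zeta_n\in U$. The resulting starting points lie in $U$ and tend to $\xi_0$. Hence $\limsup v(\chi_n,t_n)\le\uv(\zeta,t)$ whenever $(\chi_n,t_n)\to(\zeta,t)\in Q$.
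\end{proof}

\section{Uniqueness for the HJB equation}\label{sec:unique}

Uniqueness is normally deduced by comparing subsolutions with supersolutions. Without a growth condition, comparison for semicontinuous functions fails for \eqref{eq:HJB}, as Example~\ref{ex:super} will show. We shall instead use both inequalities for the same function. Our scalar result holds under the following assumption.

\begin{assumption}\label{ass:scalar}
We have $d=1$ and $\gamma(t,0)<\infty$ for all $t\ge0$. For every $T$ there is a $C$ such that
\begin{equation}\label{eq:holder}
|\eta_t-\eta_s|\le C\bigg(\int_s^t\Gamma_r\,\rd r\bigg)^{1/3}\qquad\text{for }0\le s\le t\le T.
\end{equation}
\end{assumption}

Finiteness of the cost of the zero control is also assumed in \cite{AC19}. Condition \eqref{eq:holder} holds for almost every observation path. Indeed, $\eta$ is the sum of $\int_0^\cdot\Gamma_sX_s\,\rd s$ and a Brownian motion run with the clock $\int_0^\cdot\Gamma_s\,\rd s$.

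\begin{theorem}\label{thm:main}
Let $u$ be a constrained solution. Suppose that either
\begin{enumerate}[(a)]
\item Assumption~\ref{ass:scalar} holds, or
\item $d$ is arbitrary, and for every $T$ there is a $C$ such that $u\ge-C\log^p(2+|y|)$ on $U\times(0,T]$.
\end{enumerate}
Then $u=\uv$ in $Q$. In particular, if $\eta$ is rough or $v_0$ extends continuously to $K$, then $v$ is the unique constrained solution in case (a), and the unique constrained solution with the stated lower bound in case (b).
\end{theorem}

\begin{remark}
The solutions in \cite[Theorem 5.2]{AC19} are bounded below and have $\uu=\infty$ over $\pa K$, so that theorem is contained in case (b). Case (b) also dispenses with the hypotheses that $p>1$, that $\gamma(t,0)<\infty$, and that $v_0$ is finite, locally Lipschitz and explosive.
\end{remark}

We prove Theorem~\ref{thm:main} in the rest of this section. Throughout, $u$ is a solution of \eqref{eq:HJB} with $\uu>-\infty$, and calibration refers to $\uu$.

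\subsection{Backward characteristics}

The next two results are versions of the sub- and super-optimality principles (compare \cite{Fr93,Sor99,DMF}). We give proofs suited to our hypotheses.

\begin{lemma}\label{lem:sub}
The function $\uu$ is dominated.
\end{lemma}

\begin{proof}
Fix $\vt\in\Theta^\circ$ and let $\Phi_s$ be the flow of this constant control from a time $r>0$. The map $(x,s)\mapsto(\Phi_s(x),s)$ is a local $C^1$ diffeomorphism. Hence, where it is finite, the function $\tilde u(x,s)=u(\Phi_s(x),s)-\int_r^s\gamma(\cdot,\vt)$ satisfies $\pa_s\tilde u\le0$ in the viscosity sense. It is therefore nonincreasing in $s$ there (see \cite[Chapter II]{BCD}), and by continuity it cannot become infinite as $s$ increases. This gives \eqref{eq:dom}, with $\gamma$ in place of $L$, for $\Theta^\circ$-valued step controls and starting points in $Q$.

In general, choose points of $Q$ which tend to $(\xi_r,r)$ and along which $u$ tends to $\uu(\xi_r,r)$. Run the controls of Lemma~\ref{lem:relax} from these points, and pass to the limit.
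\end{proof}

\begin{proposition}\label{prop:char}
Let $O$ be a relatively open subset of $K\times(0,\infty)$ on which $\uu$ is a supersolution, and let $(\zeta,t)\in O$ with $\uu(\zeta,t)<\infty$. There are a $\tau\in[0,t)$ and a calibrated trajectory on $(\tau,t]$, ending at $\zeta$, such that either
\begin{enumerate}[(i)]
\item it extends to a calibrated trajectory on $[\tau,t]$ with $(\xi_\tau,\tau)\notin O$, or
\item $|y_s|\to\infty$ as $s\downarrow\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a short calibrated trajectory. Choose $\rho\in(0,\min\{1,t\})$ so that $O$ contains all $(\zeta',s)$ with $\zeta'\in K$, $|\zeta'-\zeta|\le\rho$ and $|s-t|\le\rho$. For $\delta\in(0,\rho)$ and $n\ge1$, minimize
\begin{equation}\label{eq:pen}
\uu(\xi_s,s)+\int_s^tL+n|\xi_t-\zeta|^2-\frac{t-s}{n}
\end{equation}
over $s\in[t-\delta,t]$ and trajectories on $[s,t]$ with $|\xi_s-\zeta|\le\rho$. The infimum is at most $\uu(\zeta,t)$, and $\uu$ is bounded below on compact sets. By Lemma~\ref{lem:compact} there is a minimizer, and for it $\int_s^tL+n|\xi_t-\zeta|^2\le C$, with $C$ independent of $n$ and $\delta$. By \eqref{eq:log} and \eqref{eq:super}, we can fix $\delta$ so that $|\xi_s-\zeta|<\rho$ for all large $n$.

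Suppose that $s>t-\delta$ for such an $n$. Let $\Phi$ be the flow of the minimizing control from $s$ to $t$. The function $g=n|\Phi(\cdot)-\zeta|^2$ is smooth near $\xi_s$ in $\R^d\times\bS$. Put $\pi=-\nabla g(\xi_s)$, and choose $\vt\in\Theta^\circ$ with
\begin{equation}\label{eq:near}
F(\xi_s,s,\vt)\cdot\pi-\gamma(s,\vt)>\cH(\xi_s,s,\pi)-1/n.
\end{equation}
Let $\Psi_r$ be the flow of $\vt$ from time $r$ to time $s$, and define the $C^1$ function
$$\psi(\zeta',r)=g(\Psi_r(\zeta'))+\int_r^s\gamma(\cdot,\vt)+\frac rn.$$
By minimality in \eqref{eq:pen}, $\uu+\psi$ has a local minimum at $(\xi_s,s)$ relative to $K\times(0,s]$.

The supersolution inequality holds at such a one-sided minimum. To see this, add $|\zeta'-\xi_s|^2+(r-s)^2+j((r-s)^+)^2$ to $\psi$ and minimize over a full neighbourhood. The minimum points tend to $(\xi_s,s)$ as $j\to\infty$, and the derivative of the last term has the favourable sign. Thus $-\pa_r\psi+\cH(\xi_s,s,-\nabla\psi)\ge0$ at $(\xi_s,s)$. But there $\nabla\psi=-\pi$ and $\pa_r\psi=F\cdot\pi-\gamma+1/n$, which contradicts \eqref{eq:near}.

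Hence $s=t-\delta$. Letting $n\to\infty$ and using Lemmas~\ref{lem:compact} and \ref{lem:sub}, we obtain a calibrated trajectory on $[t-\delta,t]$ which ends at $\zeta$.

By Zorn's lemma it has a calibrated extension to a maximal interval of the form $(\tau,t]$. If (ii) fails, then $\xi_{s_j}$ is bounded for some $s_j\downarrow\tau$, so $\int_{s_j}^tL=\uu(\zeta,t)-\uu(\xi_{s_j},s_j)$ is bounded. The control is then integrable on $(\tau,t]$, and the trajectory extends to time $\tau$. The extension is calibrated, by lower semicontinuity and Lemma~\ref{lem:sub}. If $(\xi_\tau,\tau)$ were in $O$, the first part of the proof would contradict maximality.
\end{proof}

It remains to exclude alternative (ii). By \eqref{eq:log}, it is enough to show that the control is integrable near $\tau$.

\begin{lemma}\label{lem:b}
If $u$ satisfies the bound in Theorem~\ref{thm:main}(b), then alternative (ii) does not occur.
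\end{lemma}

\begin{proof}
By calibration, \eqref{eq:log} and Jensen's inequality,
$$\int_s^tL\le C+C\log^p(2+|y_s|)\le C+C\int_s^t|\theta_r|^p\,\rd r.$$
Taking $M$ large in \eqref{eq:super}, we see that $\int_s^t|\theta_r|^p\,\rd r$ stays bounded as $s\downarrow\tau$.
\end{proof}

\subsection{Scalar characteristics do not come from infinity}

When $u$ has no lower bound, calibration gives no direct control of the action, and we must use the adjoint equation. This involves Riemann--Stieltjes integrals against $\eta$, for which we have the following estimate of Young type.

\begin{lemma}\label{lem:young}
Assume \eqref{eq:holder}. Let $z>0$ be absolutely continuous on a compact interval $I\subset[0,T]$. Put $\bar z=\max_Iz$ and $V=\bar z^{1/2}+\int_I|(z^{1/2})'|$. Then, for $\kappa\in\{1,3/2\}$,
$$\bigg|\int_Iz^\kappa\,\rd\eta\bigg|\le C\,\bar z^{\,\kappa-1}\bigg(\int_I\Gamma z^2\bigg)^{1/3}V^{2/3},$$
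where $C$ depends only on the constant in \eqref{eq:holder}.
\end{lemma}

\begin{proof}
Divide $I$ into consecutive intervals $I_i$ on which $\log z$ has total variation $1$, except that on the last it may be smaller. Let $z_i=\min_{I_i}z$, so that $z\le ez_i$ on $I_i$. Integration by parts and \eqref{eq:holder} give
$$\bigg|\int_{I_i}z^\kappa\,\rd\eta\bigg|\le Cz_i^\kappa\bigg(\int_{I_i}\Gamma\bigg)^{1/3}\le C\bar z^{\,\kappa-1}\bigg(\int_{I_i}\Gamma z^2\bigg)^{1/3}\big(z_i^{1/2}\big)^{2/3}.$$
On every interval but the last, $z_i^{1/2}\le\int_{I_i}z^{1/2}|(\log z)'|=2\int_{I_i}|(z^{1/2})'|$. Thus $\sum_iz_i^{1/2}\le2V$, and H\"older's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:noescape}
Let Assumption~\ref{ass:scalar} hold, and let $(x,t)\in Q$ with $u(x,t)<\infty$. Suppose that $u(\cdot,t)-\vp$ has a local minimum at $x$ for some $\vp\in C^1$. Then no calibrated trajectory on $(\tau,t]$ which ends at $x$ satisfies $|y_s|\to\infty$ as $s\downarrow\tau$.
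\end{proposition}

\begin{proof}
Suppose that $\xi$ is such a trajectory, with control $\theta=(a,b)$. We shall show that $\theta$ is integrable near $\tau$, contradicting \eqref{eq:log}. Constants may depend on the trajectory and on $\vp$.

\emph{Step 1: a maximum principle.} Let $\pi$ solve $\dot\pi=-(\pa_\xi F)^\top\pi$ along the trajectory, with $\pi_t=\nabla\vp(x)$. Fix $s\in(\tau,t)$ and a Borel set $J\subset[s,t]$. Let $\xi^\ve$ start from $\xi_s$ at time $s$, with control $(1-\ve\mathbf 1_J)\theta$. By domination, calibration and the convexity of $L$, for small $\ve>0$,
$$\vp(\xi^\ve_t)-\vp(x)\le u(\xi^\ve_t,t)-u(x,t)\le\ve\int_J\big(\gamma(r,0)-L(r,\theta_r)\big)\,\rd r.$$
The derivative of the left-hand side at $\ve=0$ is $-\int_J\pi_r\cdot(F(\xi_r,r,\theta_r)-F(\xi_r,r,0))\,\rd r$. As $s$ and $J$ are arbitrary, for almost every $r\in(\tau,t)$,
\begin{equation}\label{eq:PMP}
L(r,\theta_r)\le C+\pi_r\cdot\big(F(\xi_r,r,\theta_r)-F(\xi_r,r,0)\big).
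\end{equation}

\emph{Step 2: trajectories which meet the boundary.} Suppose that $\xi_{s_0}\in\pa K$ for some $s_0$. By Lemma~\ref{lem:flow}, either $Z\equiv0$ or $Z\equiv1$ on $(\tau,s_0]$. Write $\pi^y$ for the first component of $\pi$.

If $Z\equiv0$, then \eqref{eq:F} gives $b=0$, $\dot y=ay$ and $\dot\pi^y=-a\pi^y$. The last term of \eqref{eq:PMP} is $ay\pi^y$, and $y\pi^y$ is constant. If $Z\equiv1$, then $\Gamma=0$, so $\eta$ is constant by \eqref{eq:holder}, and $\dot y=-a(y+\eta)$, $\dot\pi^y=a\pi^y$. The last term of \eqref{eq:PMP} is $-a(y+\eta)\pi^y$, and $(y+\eta)\pi^y$ is constant. In both cases $L\le C(1+|a|)$, so $\theta$ is bounded near $\tau$ by \eqref{eq:super}.

\emph{Step 3: a monotone quantity.} We may now assume that the trajectory stays in $U$. We return to the original variables, in which the state is $w$, the covector is $(\pi_1,\pi_2)$, and \eqref{eq:PMP} holds with $f$ in place of $F$. Write $m=w_1+\eta$ and $P=w_2$. Since $|w_1|=(1+P)|y|$,
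\begin{equation}\label{eq:escape}
|m|\to\infty\quad\text{and}\quad|m|/P\to\infty\qquad\text{as }s\downarrow\tau.
\end{equation}
Define
$$\mu=bP,\quad\nu=\Gamma/P,\quad\lambda=a+\mu,\qquad A=m\pi_1,\quad B=P\pi_2,\quad E=P\pi_1^2,$$
and note that $\mu,\nu\ge0$. From now on all functions, including $\eta$ and $\Gamma$, are parametrised by the reversed time $r=t-s\in[0,r_*)$, where $r_*=t-\tau$. A prime denotes $\rd/\rd r$. The state and adjoint equations read
$$w_1'=\lambda m,\qquad P'=(2a+\mu-\nu)P,\qquad\pi_1'=-\lambda\pi_1,\qquad\pi_2'=-bA-2\lambda\pi_2.$$
Consequently
\begin{equation}\label{eq:ABE}
\rd A=\pi_1\,\rd\eta,\qquad B'=-\mu(A+B)-\nu B,\qquad E'=-(\mu+\nu)E.
\end{equation}
In particular $E$ is nonincreasing, and
\begin{equation}\label{eq:diss}
\Gamma\pi_1^2=\nu E\le-E'.
\end{equation}
Inequality \eqref{eq:PMP} becomes
\begin{equation}\label{eq:PMP2}
L\le C-a(A+2B)-\mu(A+B)=C-\lambda(A+2B)+\mu B.
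\end{equation}
If $\pi_1\equiv0$, then $A=0$, and by \eqref{eq:ABE} the function $B$ is bounded and $\mu B$ is integrable. Then \eqref{eq:PMP2} and \eqref{eq:super} show that $\theta$ is integrable. We may therefore assume that $z=|\pi_1|$ never vanishes.

\emph{Step 4: $A$ and $B$ are bounded.} Let $\ve\in(0,1)$, and choose $r_0$ such that $|m|\ge1/\ve$ on $[r_0,r_*)$. Fix $r\in(r_0,r_*)$ and put
$$S=S(r)=\max\Big\{1,\ |B_{r_0}|,\ \max_{[r_0,r]}|A|\Big\}.$$
In this step the constants $C$ do not depend on $\ve$, $r_0$ or $r$. Variation of constants in $B'=-(\mu+\nu)B-\mu A$ shows that, on $[r_0,r]$,
$$|B|\le S,\qquad|B'|\le2S(\mu+\nu).$$
We also have $z=|A|/|m|\le\ve S$ there.

Since $|\lambda|\le|a|+\mu\le C+L+\mu$, inequality \eqref{eq:PMP2} gives
$$|\lambda|\le C+2S\mu-\lambda(A+2B).$$
Let $g=z^{1/2}$, so that $g'=-\lambda g/2$. Multiplying by $g/2$, we obtain
\begin{equation}\label{eq:g}
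|g'|\le(C+S\mu)g+g'(A+2B).
\end{equation}
Let $I\subset[r_0,r]$ be a compact interval with $\int_I(\mu+\nu)\le1$, and define $\bar z$ and $V$ as in Lemma~\ref{lem:young}. By \eqref{eq:ABE},
$$\int_Ig'(A+2B)=\big[g(A+2B)\big]_{\pa I}-\int_Ig\pi_1\,\rd\eta-2\int_IgB'.$$
The first and last terms are at most $CS\bar z^{1/2}$ in modulus. The middle term is $\pm\int_Iz^{3/2}\,\rd\eta$, and $\int_I\Gamma z^2\le E_0$ by \eqref{eq:diss}. Integrating \eqref{eq:g} and applying Lemma~\ref{lem:young} with $\kappa=3/2$, we find that
$$V\le CS\bar z^{1/2}+C\bar z^{1/2}V^{2/3}.$$
As $V$ is finite, Young's inequality gives $V\le C(S\bar z^{1/2}+\bar z^{3/2})\le C\ve^{1/2}S^{3/2}$. Applying Lemma~\ref{lem:young} again, now with $\kappa=1$, yields
\begin{equation}\label{eq:block}
\bigg|\int_I\pi_1\,\rd\eta\bigg|\le C\ve^{1/3}S\bigg(\int_I\Gamma z^2\bigg)^{1/3}.
\end{equation}

Divide $[r_0,r]$ into the intervals $I_j$ on which $\int_0^\cdot(\mu+\nu)\in[j,j+1)$, for $j\ge0$. By \eqref{eq:ABE} and \eqref{eq:diss}, $\int_{I_j}\Gamma z^2\le E_0e^{-j}$. We may therefore sum \eqref{eq:block} over $j$ to get
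$$|A_r-A_{r_0}|\le C\ve^{1/3}S(r).$$
Fix $\ve$ so that $C\ve^{1/3}\le1/2$. As $S$ is nondecreasing, it follows that $S(r)\le\max\{1,|B_{r_0}|,2|A_{r_0}|\}$ for every $r$. Thus $A$ and $B$ are bounded on $[0,r_*)$.

\emph{Step 5: the control is bounded.} The coefficient of $a$ in the first form of \eqref{eq:PMP2} is now bounded. It remains to deal with the coefficient $-P(A+B)$ of $b$. Put
$$k=\frac1{Pz}=\frac{|m|}{P|A|},\qquad\bar k_r=\max_{[0,r]}k.$$
By \eqref{eq:escape} and Step 4, $k\to\infty$ as $r\uparrow r_*$. Moreover $k'=(\nu-a)k$ and $\nu=\Gamma Ek^2$. Since $E_r\le E_0\exp(-\int_0^r\nu)$, the last identity implies that
$$\exp\bigg(\int_0^r\nu\bigg)\le1+E_0\int_0^r\Gamma k^2\le1+C\bar k_r^2.$$
By \eqref{eq:ABE} and \eqref{eq:PMP2} we have $L\le C+C|a|+B'+\nu B$. Integrating and using \eqref{eq:super} gives $\int_0^r|a|\le C+C\int_0^r\nu$. Therefore
\begin{equation}\label{eq:TVk}
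\int_0^r|k'|\le\bar k_r\int_0^r(|a|+\nu)\le C\bar k_r\log(2+\bar k_r)\le C\bar k_r^2.
\end{equation}
Next, $(A+B)/E=P(A+B)k^2$, and \eqref{eq:ABE} gives
$$\rd\bigg(\frac{A+B}{E}\bigg)=\operatorname{sgn}(\pi_1)\,k\,\rd\eta+\Gamma Ak^2\,\rd r.$$
Integrate the first term by parts, and use \eqref{eq:TVk} and the boundedness of $\eta$ and $A$. As $\bar k\ge k_0>0$, we obtain
$$P|A+B|\le C(\bar k/k)^2.$$
By \eqref{eq:PMP2} and \eqref{eq:super}, there is then an $M$ such that
\begin{equation}\label{eq:boot}
|\theta|\le M\quad\text{and}\quad k'\ge-Mk\qquad\text{almost everywhere on }\{k\ge\bar k/2\}.
\end{equation}

Since $k\to\infty$, there is an $r_1$ with $k_{r_1}=\bar k_{r_1}$ and $M(r_*-r_1)<\log2$. Suppose that there is a first time $r_2\in(r_1,r_*)$ at which $k=\bar k/2$. The maximum $\bar k_{r_2}$ is attained in $[r_1,r_2]$, so \eqref{eq:boot} gives $k_{r_2}\ge e^{-M(r_2-r_1)}\bar k_{r_2}>\bar k_{r_2}/2$, which is absurd. Hence $k>\bar k/2$ throughout $[r_1,r_*)$, and $\theta$ is bounded there. This is the required contradiction.
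\end{proof}

\subsection{Representation of solutions}

Write $D(\zeta,r;x,t)$ for the infimum of the actions of trajectories from $(\zeta,r)$ to $(x,t)$, with $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:rep}
Let $u$ be a solution of \eqref{eq:HJB} with $\uu>-\infty$, and assume (a) or (b) of Theorem~\ref{thm:main}. Let $O$ be a relatively open set, with $Q\subset O\subset K\times(0,\infty)$, on which $\uu$ is a supersolution. Then $u$ is the lower semicontinuous envelope on $Q$ of
$$\hat u(x,t)=\inf\big\{\uu(\zeta,r)+D(\zeta,r;x,t):(\zeta,r)\in(K\times[0,t))\setminus O\big\}.$$
In particular, taking $O=Q$, the solution is determined by the values of $\uu$ on $K\times\{0\}$ and $\pa K\times(0,\infty)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sub}, $u\le\hat u$. For each $t$, the points at which $u(\cdot,t)$ is touched from below by a $C^1$ function are dense in the set where it is finite. To see this, minimize $u(\cdot,t)+j|\cdot-x_0|^2$ over a small ball about $x_0$, for large $j$. At any such point, alternative (ii) of Proposition~\ref{prop:char} is excluded by Proposition~\ref{prop:noescape} or Lemma~\ref{lem:b}, and alternative (i) gives $u\ge\hat u$. Since $u$ is continuous, the result follows.
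\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sub} and \eqref{eq:IC} give $u\le v$, and hence $u\le\uv$. Now apply Theorem~\ref{thm:rep} with $O=K\times(0,\infty)$. By Theorem~\ref{thm:exist}, $\uv$ is dominated and agrees with $\uu$ at time zero, so $\uv\le\hat u$. As $\uv$ is lower semicontinuous, $\uv\le u$. The last assertion follows from Theorem~\ref{thm:exist}, since $v$ is bounded below.
\end{proof}

For explosive initial penalties, which include all those of \cite{AC19}, the scalar result can be stated without reference to $K$.

\begin{corollary}
Let Assumption~\ref{ass:scalar} hold. Say that a function \emph{explodes locally} if it tends to $+\infty$ as $x_2\to0$ with $x_1$ and $t$ bounded, and as $x_2\to\infty$ with $x_1/x_2$ and $t$ bounded. Suppose that $v_0$ is continuous and explodes locally. Then $v$ is the only solution of \eqref{eq:HJB} which is continuous on $U\times[0,\infty)$, equals $v_0$ at time zero, and explodes locally.
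\end{corollary}

\begin{proof}
Local explosion means that the lower limit is $+\infty$ at every point over $\pa K$. Thus $v_0$ extends continuously to $K$, and any such solution is constrained, so equals $v$. Conversely, if $\uv(\zeta,t)<\infty$, then the trajectory in \eqref{eq:opt} starts in $U$, and so $\zeta\in U$. Hence $v$ explodes locally. It is continuous at time zero by \eqref{eq:IC} and the upper bound given by a constant control.
\end{proof}

\section{Examples of non-uniqueness}\label{sec:examples}

We finish by examining the conditions which remain. In this section we suppose that $\eta$ is rough and that $\Gamma_t$ is positive definite for every $t$. This holds almost surely when, for instance, $c\equiv\Id$.

Under the control $(0,\Id)$, every trajectory then enters $U$ immediately. Indeed, let $h$ be a unit vector. By \eqref{eq:F}, $h^\top\dot Zh=1$ if $Zh=0$, and $h^\top\dot Zh<0$ if $Zh=h$. Neither is possible for a path which was in $K$ just before. It follows that if $u$ is the restriction of $v_G$ to $Q$, then $\uu$ is the function $W$ of Proposition~\ref{prop:source}.

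\begin{proposition}\label{prop:point}
Let $d\ge1$, and fix any $(\zeta,r)\in\pa K\times[0,\infty)$. There are infinitely many solutions of \eqref{eq:HJB} which are bounded below and satisfy \eqref{eq:BC} and \eqref{eq:IC} at every point other than $(\zeta,r)$.
\end{proposition}

\begin{proof}
Let $G=v_0$ on $U\times\{0\}$, $G(\zeta,r)=-M$, and $G=\infty$ elsewhere. By Proposition~\ref{prop:source}, $v_G$ is a solution in $Q$ and satisfies \eqref{eq:BC} away from $(\zeta,r)$. Lemma~\ref{lem:compact}, applied on intervals which shrink to time zero, gives \eqref{eq:IC} away from $(\zeta,r)$. Each $v_G$ is bounded below. At any point of $Q$ reached from $(\zeta,r)$ by the control $(0,\Id)$, it tends to $-\infty$ as $M\to\infty$.
\end{proof}

The next result shows that case (a) of Theorem~\ref{thm:main} is special to one dimension. It also shows that, when $p=1$, the power of the logarithm in case (b) is optimal.

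\begin{proposition}\label{prop:tych}
Let $d\ge2$ and $\ve\in(0,1)$. There is a finite cost $\gamma$, convex in $\theta$ and satisfying Assumption~\ref{ass:cost} with $p=1$, with the following property. For every $v_0$ there are infinitely many constrained solutions which satisfy $u\ge-C\log^{1+\ve}(2+|y|)$ on bounded time intervals.
\end{proposition}

\begin{proof}
We construct a curve which arrives from infinity at time zero, such that any saving in its cost causes a large displacement in the second coordinate of $y$.

For $k\ge1$, let $t_k=e^{-k^2}$, $I_k=[t_{k+1},t_k]$ and $N_k=(-\mathbf e_1+2^{-k}\mathbf e_2)\mathbf e_1^\top$, where $(\mathbf e_i)$ is the standard basis. Let $\chi\ge0$ be continuous on $(0,t_1]$, with $\chi(t_k)=0$ and $\int_{I_k}\chi=1$. Define
$$\gamma(s,a,b)=\min_{0\le\lambda\le\chi(s)}\big\{k^\ve\lambda+|a-\lambda N_k|^2+|b|^2\big\}\qquad\text{for }s\in I_k,$$
and $\gamma(s,\theta)=|\theta|^2$ for $s=0$ and $s\ge t_1$. This function is convex in $\theta$. It is continuous, including at $s=0$, because for bounded $a$ and large $k$ the minimum is at $\lambda=0$. Given $M$, we have $\gamma\ge M|\theta|-M^2$ on $I_k$ whenever $k^\ve\ge2M$, and $\lambda$ is bounded on the finitely many other intervals. Thus Assumption~\ref{ass:cost} holds with $p=1$.

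Let $\bar\xi=(\bar y,0)$ be the trajectory on $(0,t_1]$ with control $(\chi N_k,0)$ on $I_k$ and $\bar y_{t_1}=e\,\mathbf e_1$. The first coordinate of $\bar y_{t_k}$ is $e^k$, and the cost over $I_k$ is at most $k^\ve$. Put $\Sigma_n=\sum_{k<n}k^\ve$, and let $j(t)$ be the number of $k\ge1$ with $t\le t_{k+1}$. Fix $T\ge1$. We claim that every trajectory with bounded control from $(\bar\xi_{t_n},t_n)$ to a point $(y,Z)$ at a time $t\le T$ satisfies
\begin{equation}\label{eq:claim}
\int_{t_n}^t\gamma(s,\theta_s)\,\rd s-\Sigma_n\ge j(t)-C\log^{1+\ve}(2+|y|),
\end{equation}
with $C$ independent of $n$ and of the trajectory.

Extend the control by zero up to time $T$, which costs nothing. On $I_k$ write $\theta=(\lambda N_k,0)+\vt$, where $\lambda$ is the minimizer in the definition of $\gamma$, and after $t_1$ put $\vt=\theta$. For $k<n$ let $\delta_k=1-\int_{I_k}\lambda\in[0,1]$, and set
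$$\Lambda=1+\|\vt\|_{L^2}+\log(2+|y|).$$
The left-hand side of \eqref{eq:claim} equals $\|\vt\|_{L^2}^2-\sum_{k<n}k^\ve\delta_k$. For $k<n$ we have
$$\int_{t_{k+1}}^T|\theta|\le C(\Lambda+k),\qquad\int_{I_k}|\vt|\le\Lambda e^{-k^2/2}.$$
By \eqref{eq:F} we also have $|\dot Z_s|\le C|\vt_s|+C(1+|\theta_s|)|Z_s|$, and $Z_{t_n}=0$. Hence \eqref{eq:log} and Gr\"onwall's inequality give, for $s\in I_k$,
$$1+|y_s|\le e^{C(\Lambda+k)},\qquad|Z_s|\le\sum_{i\ge k}e^{C(\Lambda+i)-i^2/2}\le e^{C'(\Lambda+k)-k^2/2}.$$
Moreover, on $I_k$,
$$|\dot y_s-\lambda_sN_ky_s|\le C\big(|\vt_s|+(1+|\theta_s|)|Z_s|\big)(1+|y_s|).$$
The integral of this error over $I_k$ is at most $e^{C(\Lambda+k)-k^2/2}$, and the sum of these bounds is at most $e^{C\Lambda}$.

Let $y^0$ solve $\dot y^0=\lambda N_ky^0$ on each $I_k$, starting from $\bar y_{t_n}$. The flow of this equation does not increase the $\ell^1$ norm, so Duhamel's formula gives $|y^0_{t_1}|\le e^{C\Lambda}$. Let $\Delta_k$ and $\Delta'_k$ be the first two coordinates of $y^0_{t_k}-\bar y_{t_k}$. Then $\Delta_n=\Delta_n'=0$, and for $k<n$,
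$$\Delta_k=e^k\big(e^{\delta_k+\dots+\delta_{n-1}}-1\big)\ge e^k\delta_k,\qquad\Delta'_k=\Delta'_{k+1}+2^{-k}(\Delta_{k+1}-\Delta_k).$$
Summing the second identity over $k$ gives
$$\sum_{k<n}2^{-k}\Delta_k=\Delta_1+\Delta'_1\le e^{C\Lambda}.$$
Therefore $\delta_k\le\min\{1,e^{C\Lambda}(2/e)^k\}$, and so $\sum_kk^\ve\delta_k\le C\Lambda^{1+\ve}$. Since $\delta_k=1$ for $k\le j(t)$, we also get $j(t)\le C\Lambda$. The left-hand side of \eqref{eq:claim} is thus at least $j(t)+\|\vt\|_{L^2}^2-C\Lambda^{1+\ve}$. As $1+\ve<2$, the claim follows.

Now let $G=v_0$ on $U\times\{0\}$, $G(\bar\xi_{t_n},t_n)=-M-\Sigma_n$ for $n\ge1$, and $G=\infty$ elsewhere. By \eqref{eq:claim}, $v_G$ has the stated lower bound. Since $j(t)\to\infty$ as $t\to0$, the new starting points do not affect lower limits at time zero, so \eqref{eq:IC} holds. Deleting finitely many of these points does not change $v_G$, because one can start at an earlier one and follow $\bar\xi$. Proposition~\ref{prop:source} therefore applies at every point with $t>0$, and $v_G$ is a constrained solution. As in Proposition~\ref{prop:point}, letting $M\to\infty$ produces infinitely many.
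\end{proof}

We do not know whether the lower bound can be removed in higher dimensions for particular costs, such as time-independent quadratic ones. Our last example shows that, even for $d=1$, the subsolution property of $u$ is needed to prove the inequality $u\ge v$.

\begin{example}\label{ex:super}
Let $d=1$, and use the control $b_s=1/s$, $a_s=(\Gamma_s-b_s)/2$ on $(0,\infty)$, which keeps $w_2\equiv1$. Then $\dot w_1=-(w_1+\eta)(\Gamma+b)/2$. If $w_1(1)>\max_{[0,1]}|\eta|$, then $w_1(s)\to\infty$ as $s\downarrow0$. Define $W(w(t),t)=-M+\int_1^tL$, and $W=\infty$ off this curve. Then $W$ is lower semicontinuous on $K\times[0,\infty)$, and it is a supersolution for $t>0$ by the argument for Proposition~\ref{prop:source}(i). Thus $\min\{\uv,W\}$ is a supersolution on all of $K\times(0,\infty)$ with initial value $\uv_0$. For large $M$ it lies strictly below $v$ at $(w(1),1)$.
\end{example}

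\section*{Appendix -- Relaxation}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Consider the pairs $(\int_r^\cdot\vt,\ell)$, where $\vt$ is a $\Theta^\circ$-valued step function and $\ell\ge\int_r^t\gamma(s,\vt_s)\,\rd s$. Let $\mathcal C$ be their closure, with the uniform norm on the first component. Alternating rapidly between two step functions shows that $\mathcal C$ is convex.

Suppose that $(\int_r^\cdot\theta,\int_r^tL)\notin\mathcal C$. By the Hahn--Banach, Riesz and Fubini theorems, there are a bounded measurable $h$ and a $\kappa\ge0$ such that
$$\int_r^t\big(h_s\cdot\theta_s-\kappa L(s,\theta_s)\big)\,\rd s>\sup_\vt\int_r^t\big(h_s\cdot\vt_s-\kappa\gamma(s,\vt_s)\big)\,\rd s.$$
As $\gamma\ge0$ and the action is finite, we may increase $\kappa$ slightly, and so normalise to $\kappa=1$. The supremum is then $\int_r^t\gamma^*(s,h_s)\,\rd s$. To see this, maximize pointwise over the first $j$ elements of a countable dense subset of $\Theta^\circ$, approximate the maximizer in measure by step functions with the same values, and let $j\to\infty$. This contradicts the inequality $h\cdot\theta-L\le\gamma^*$.

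Hence there are step functions $\theta^n$ with the required bound on their costs and with $\int_r^\cdot\theta^n\to\int_r^\cdot\theta$ uniformly. They are uniformly integrable by \eqref{eq:super}, and so converge to $\theta$ weakly in $L^1$.
\end{proof}

\end{document}
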